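\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\newcommand\bR{\mathbb{R}}
\newcommand\bE{\mathbb{E}}
\newcommand\bX{\mathbb{X}}
\newcommand\bD{\mathbb{D}}
\newcommand\bS{\mathbb{S}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\frH{\mathfrak{H}}
\newcommand\Ln{L^{\mathrm{near}}}
\newcommand\Lf{L^{\mathrm{far}}}

\begin{document}

\title[Nonlocal SPDE\MakeLowercase{s} in $C^1$ open sets]{Sharp ranges of weights and smoothness for stochastic partial differential equations with nonlocal operators in $C^1$ open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

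\subjclass[2020]{60H15, 35R60, 35B65, 45K05}
\keywords{Stochastic partial differential equations, Dirichlet problem, singular stable operators, weighted Sobolev spaces, maximal $L_p$-regularity}

\begin{abstract}
We study the Dirichlet problem for stochastic partial differential equations whose leading part is a symmetric $\alpha$-stable operator, possibly singular and merely predictable in $(\omega,t)$. We prove maximal $L_p$-regularity in weighted Sobolev spaces in every bounded $C^1$ open set, for the whole range $d-1<\theta<d-1+p$ of weights. We also determine exactly which orders of smoothness can accompany each weight, both with and without convexity.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Dirichlet problem
\begin{equation}\label{eq}
\begin{cases}
du=(L_tu+f(u))\,dt+\sum_{k=1}^\infty g^k(u)\,dw^k_t, &(t,x)\in(0,\tau)\times D,\\
u(0,x)=u_0, &x\in D,\\
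u(t,x)=0, &(t,x)\in[0,\tau]\times D^c,
\end{cases}
\end{equation}
in which
\begin{itemize}
\item $D\subset\bR^d$ is a bounded $C^1$ open set, not necessarily convex,
\item $L_t$ is a random symmetric stable operator of order $\alpha\in(0,2)$,
\item $w^1,w^2,\dots$ are independent Wiener processes.
\end{itemize}
The operator has the form
\begin{equation}\label{oper}
\begin{gathered}
L_tu(x)=\frac12\int_{\bR^d}\big(u(x+y)+u(x-y)-2u(x)\big)\,\nu_t(dy),\\
\nu_t(A)=\int_{S^{d-1}}\int_0^\infty 1_A(re)\frac{dr}{r^{1+\alpha}}\,\mu_t(de).
\end{gathered}
\end{equation}
The spectral measure $\mu_t$ may be singular, as it is for
\begin{equation}\label{cyl}
L=-\sum_{i=1}^d(-D_i^2)^{\alpha/2}.
\end{equation}
We look for solutions in the spaces $H^\gamma_{p,\theta}(D)$ of Krylov \cite{K99} and Lototsky \cite{L00}. Here $\gamma$ counts derivatives, and $\theta$ fixes the weight $d_x^{\theta-d}$, where $d_x=\operatorname{dist}(x,\partial D)$.

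For second-order SPDEs, the theory in these spaces was developed in a half space in \cite{KL99} and in $C^1$ domains in \cite{K04}. For the deterministic equation with the fractional Laplacian, Choi, Kim and Ryu \cite{CKR23} obtained the optimal range $\theta\in(d-1,d-1+p)$ in $C^{1,1}$ open sets. Dong and Ryu \cite{DR24} treated general stable operators in $C^{1,\sigma}$ open sets. Unweighted Sobolev estimates are known for operators with smooth symbols \cite{AG23,G15}, and for the fractional Laplacian in Reifenberg flat and Lipschitz domains \cite{BKS,MY}.

The closest result is due to Kim and Ryu \cite[Theorem 3.4]{KR25}. They solve \eqref{eq} for $\gamma\in[0,\alpha]$ in a bounded $C^{1,\sigma}$ open set, assuming that all $\nu_t$ dominate one fixed nondegenerate stable measure. As in \cite{DR24}, the full range of $\theta$ requires convexity. Without it they need
\begin{equation}\label{old}
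d-\alpha/2<\theta<d-\alpha/2+\alpha p/2,
\end{equation}
a restriction described as technical in \cite[Remark 3.5]{KR25}. It is natural to ask whether their theorem holds for all $\theta\in(d-1,d-1+p)$ without convexity. We show that every such $\theta$ can be reached, but that the interval of smoothness must move with $\theta$. Our results are as follows.

\vspace{1mm}
$(1)$ Theorem \ref{thm_main}: Solvability for all weights.

In every bounded $C^1$ open set, \eqref{eq} has maximal regularity whenever
\begin{equation}\label{rangeA}
d-1<\theta<d-1+p,\qquad -\frac\alpha2\le\gamma+\frac{\theta-d}{p}\le\frac{3\alpha}2.
\end{equation}
If $D$ is convex, or if $\mu_t$ has a bounded density, the second condition relaxes to
\begin{equation}\label{rangeB}
-\frac\alpha2<\gamma+\frac{\theta-d+1}{p}<1+\frac{3\alpha}2.
\end{equation}
For smooth densities every $\gamma\in\bR$ is allowed. No common lower bound for the $\nu_t$ is needed. The deterministic version, Theorem \ref{thm_det}, holds for all $p\in(1,\infty)$.

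The proof starts on the line $\gamma+(\theta-d)/p=\alpha/2$, where the weighted norm of the solution is an ordinary Bessel potential norm. On this line, flattening the boundary is a small perturbation even for singular operators. We then move away from the line by estimating the interaction between boundary layers of different scales.

\vspace{1mm}
$(2)$ Theorem \ref{thm_sharp}: Optimality.

For $d\ge2$ and the operator \eqref{cyl}, the estimate fails for every $\gamma$ outside \eqref{rangeA} in one $C^\infty$ domain, and for every $\gamma$ outside \eqref{rangeB} in one convex $C^\infty$ domain. Thus both ranges are exact, including their endpoints. In particular, the question above has a negative answer when $p>2/(2-\alpha)$.

\vspace{1mm}
Several ingredients come from earlier work. The thresholds $3\alpha/2$ and $1+3\alpha/2$ appear in the interior H\"older theory of Ros-Oton and Valdinoci \cite{RV16}. Our nonconvex example uses their observation that a boundary singularity travels into the domain along a tangent line. The layer-by-layer regularity argument follows \cite{K99,CKR23,DR24}. The half space estimate is a variant of the one in \cite{DR24}; see \cite{Seo} for superharmonic weights. Maximal functions were used for the tails of singular L\'evy measures in \cite{DR25}. The regularized flattening is classical, and is used for second-order operators in \cite{KK04,LLRV}.

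Section \ref{sec2} treats the function spaces and the mapping properties of $L_t$. The main results are stated in Section \ref{sec3} and proved in Sections \ref{sec4} and \ref{sec5}. Appendix \ref{app} contains the proofs of two auxiliary lemmas.

We write $x=(x',x^d)$, $\bR^d_+=\{x^d>0\}$, $p'=p/(p-1)$, $r_+=\max\{r,0\}$, and $[L,\chi]w=L(\chi w)-\chi Lw$. The space $H^\gamma_p$ is the Bessel potential space on $\bR^d$. The pairings in space and in space-time are $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$; both are bilinear. Functions in $C_c^\infty(D)$ are extended by zero. The constants $N,c>0$ may change from line to line.

\section{Preliminaries}\label{sec2}

\subsection{Function spaces}

In this section $D$ is either a bounded Lipschitz open set or a \emph{graph domain}, that is, a rigid image of $\{x^d>\phi(x')\}$ with $|\nabla\phi|\le1$. For graph domains, no constant depends on $\phi$. Put $\rho=\min\{d_x,1\}$ in $D$ and $\rho=0$ elsewhere. The letters $\delta,\delta'$ always run over $\{1,2^{-1},2^{-2},\dots\}$, and
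$$E_\delta:=\{\delta/2\le\rho\le2\delta\}.$$
A family of smooth functions $\chi_\delta$ is \emph{adapted} if $|D^k\chi_\delta|\le N_k\delta^{-k}$ for all $k$ and $\operatorname{supp}\chi_\delta\subset\{c\delta\le\rho\le\delta/c\}$. Fix an adapted family $\zeta_\delta\ge0$ with $\operatorname{supp}\zeta_\delta\subset E_\delta$ and $\sum_\delta\zeta_\delta=1$ in $D$. For $1<p<\infty$ and $\gamma,s\in\bR$, set
$$
\|w\|_{\gamma,\delta}:=\|(1-\delta^2\Delta)^{\gamma/2}w\|_{L_p}=\delta^{d/p}\|w(\delta\,\cdot)\|_{H^\gamma_p},\qquad
\|u\|^p_{X^\gamma_{p,s}}:=\sum_\delta\delta^{-sp}\|\zeta_\delta u\|^p_{\gamma,\delta}.
$$
Let $X^\gamma_{p,s}=X^\gamma_{p,s}(D)$ be the space of distributions on $D$ with finite norm. We write $X^\gamma_s$ when the exponent is $p$. The spaces $X^\gamma_s(l_2)$ and $Y^\gamma_s$ are obtained by replacing $H^\gamma_p$ with $H^\gamma_p(l_2)$ and $B^\gamma_{p,p}$, respectively.

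For bounded $D$ we have $X^\gamma_s=H^\gamma_{p,d-sp}(D)$. Throughout, $s$ and $\theta$ are related by
\begin{equation}\label{s}
s=\frac\alpha2-\frac{\theta-d}p.
\end{equation}
With $\psi$ a regularized distance, the spaces of \cite{KR25} then become
\begin{gather*}
\psi^{\alpha/2}H^\gamma_{p,\theta}=X^\gamma_s,\qquad \psi^{-\alpha/2}H^{\gamma-\alpha}_{p,\theta}=X^{\gamma-\alpha}_{s-\alpha},\\
H^{\gamma-\alpha/2}_{p,\theta}=X^{\gamma-\alpha/2}_{s-\alpha/2},\qquad \psi^{\alpha/2-\alpha/p}B^{\gamma-\alpha/p}_{p,p;\theta}=Y^{\gamma-\alpha/p}_{s-\alpha/p}.
\end{gather*}
We call $(p,s)$ \emph{admissible} if $1<p<\infty$ and $\theta\in(d-1,d-1+p)$, that is,
$$\alpha/2-1/p'<s<\alpha/2+1/p.$$
In this case the \emph{dual pair} $(p',\alpha-s)$ is admissible too.

\begin{lemma}\label{lem_prop}
$(i)$ For every adapted family $\chi_\delta$,
$$\sum_\delta\delta^{-sp}\|\chi_\delta u\|^p_{\gamma,\delta}\le N\|u\|^p_{X^\gamma_s},\qquad
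\Big\|\sum_\delta\chi_\delta w_\delta\Big\|^p_{X^\gamma_s}\le N\sum_\delta\delta^{-sp}\|w_\delta\|^p_{\gamma,\delta}.$$

$(ii)$ $C_c^\infty(D)$ is dense in $X^\gamma_{p,s}$, and the dual space is $X^{-\gamma}_{p',-s}$. The spaces form a complex interpolation scale in $(1/p,s,\gamma)$, and they decrease as $\gamma$ or $s$ increases.

$(iii)$ For integers $m\ge0$, the norm of $X^m_s$ is equivalent to $\sum_{k\le m}\|\rho^{k-s}D^ku\|_{L_p(D)}$.

$(iv)$ If $\rho^k|D^ka|\le A$ for $0\le k\le|\gamma|+1$, then $\|au\|_{X^\gamma_s}\le NA\|u\|_{X^\gamma_s}$.
\end{lemma}

\begin{proof}
These facts are standard \cite{K99,L00}, and truncating the distance does not affect their proofs. Indeed, $\chi_\delta$ is a multiplier for $\|\cdot\|_{\gamma,\delta}$ uniformly in $\delta$, and the norms with comparable $\delta$ are equivalent. This gives $(i)$. Hence $X^\gamma_s$ is a retract of a weighted $l_p$-sum of copies of $H^\gamma_p$, and the rest follows from the corresponding facts in $\bR^d$.
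\end{proof}

The next lemma compares the case $\gamma=s$ with unweighted spaces. It is a form of refined localization \cite{T08}, and a proof is given in Appendix \ref{app}.

\begin{lemma}\label{lem_emb}
$(i)$ If $r>-1/p'$, then $\|u\|_{H^r_p}\le N\|u\|_{X^r_r}$ for $u\in C_c^\infty(D)$.

$(ii)$ If $r<1/p$, then $\|w|_D\|_{X^r_r}\le N\|w\|_{H^r_p}$ for $w\in H^r_p$.
\end{lemma}

Let $(\Omega,\cF,\mathbb P)$ be a complete probability space with a filtration $\cF_t$ satisfying the usual conditions, relative to which the $w^k$ are Wiener processes. For a stopping time $\tau$, let $\bX^\gamma_s(\tau)$ be the space of predictable elements of $L_p(\Omega\times(0,\tau);X^\gamma_s)$. Define $\bX^\gamma_s(\tau,l_2)$ and $\bX^\gamma_{p',s}(\tau)$ likewise, and put
$$U^\gamma_{p,\theta}(D):=L_p\big(\Omega,\cF_0;Y^{\gamma-\alpha/p}_{s-\alpha/p}\big).$$
The following solution space is that of \cite{KR25}.

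\begin{definition}
Let $p\ge2$. The space $\frH^\gamma_{p,\theta,\alpha}(D,\tau)$ consists of those $u\in\bX^\gamma_s(\tau)$ with $u(0)\in U^\gamma_{p,\theta}(D)$ for which
$$du=\bD u\,dt+\sum_k\bS^ku\,dw^k_t,\qquad \bD u\in\bX^{\gamma-\alpha}_{s-\alpha}(\tau),\quad \bS u\in\bX^{\gamma-\alpha/2}_{s-\alpha/2}(\tau,l_2).$$
The identity is understood after testing with any $\varphi\in C_c^\infty(D)$, almost surely for all $t\le\tau$. The norm is the sum of the norms of $u$, $u(0)$, $\bD u$ and $\bS u$ in these spaces.
\end{definition}

\subsection{Nonlocal operator}

The following assumption is always in force.

\begin{assumption}\label{ass_nu}
The measures $\mu_t=\mu_t(\omega,\cdot)$ are symmetric, and $\mu_t(A)$ is predictable for each Borel set $A$. There are $\Lambda_0,\Lambda_1>0$ such that, for all $(\omega,t)$,
$$\inf_{|\xi|=1}\int_{S^{d-1}}|\xi\cdot e|^\alpha\mu_t(de)\ge\Lambda_0,\qquad \mu_t(S^{d-1})\le\Lambda_1.$$
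\end{assumption}

This covers, for example, the operator \eqref{cyl} in an orthonormal frame that changes arbitrarily with $(\omega,t)$. We distinguish three cases, and attach to each an interval $I=I(p,s)$ and the interval $\Gamma:=I+[0,\alpha]$.

\begin{itemize}
\item[(A)] No further hypothesis. Here $I=[s-\alpha,s]$ and $\Gamma=[s-\alpha,s+\alpha]$.
\item[(B)] $D$ is convex, or $\mu_t$ has a density on $S^{d-1}$ that is bounded uniformly in $(\omega,t)$. Here $I=(s-\alpha-1/p,\,s+1/p')$ and $\Gamma=(s-\alpha-1/p,\,s+\alpha+1/p')$.
\item[(C)] $\mu_t$ has a density that is bounded in each $C^k(S^{d-1})$, uniformly in $(\omega,t)$. Here $I=\Gamma=\bR$.
\end{itemize}
In each case $s\in\Gamma$ and $\Gamma(p',\alpha-s)=\alpha-\Gamma(p,s)$. Constants may depend on $\Lambda_0,\Lambda_1$ and the bounds for the densities, but not otherwise on the operator.

\begin{lemma}\label{lem_whole}
Let $1<p<\infty$, $\gamma\in\bR$, and let $L_t$ be nonrandom.

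$(i)$ If $|D^k\chi|\le N_k\delta^{-k}$ for all $k$, then
$$\|L_tw\|_{\gamma-\alpha,\delta}\le N\delta^{-\alpha}\|w\|_{\gamma,\delta},\qquad \|[L_t,\chi]w\|_{\gamma-\alpha,\delta}\le N\delta^{-\alpha}\|w\|_{\gamma-\alpha/2,\delta}.$$

$(ii)$ Let $F\in L_p((0,T);H_p^{\gamma-\alpha})$. Suppose that $v\in L_p((0,T);H^{\gamma_1}_p)$ for some $\gamma_1$, and that $v_t=L_tv-\delta^{-\alpha}v+F$ in $\bR^d$ with $v(0)=0$. Then
$$\int_0^T\|v\|^p_{\gamma,\delta}\,dt\le N\delta^{\alpha p}\int_0^T\|F\|^p_{\gamma-\alpha,\delta}\,dt,$$
with $N$ independent of $\delta$ and $T$.
\end{lemma}

The maximal regularity in $(ii)$ is a special case of \cite[Theorem 2.3]{DR25}. A direct proof of the lemma is given in Appendix \ref{app}.

Fix $(\omega,t)$ and write $L,\nu,\mu$ for $L_t,\nu_t,\mu_t$. Put $\tilde\zeta_\delta=\sum_{\delta/16\le\delta'\le16\delta}\zeta_{\delta'}$. For $u\in C_c^\infty(D)$ we have $Lu=\Ln u+\Lf u$ in $D$, where
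$$\Ln u:=\sum_\delta\zeta_\delta L(\tilde\zeta_\delta u),\qquad \Lf u:=\sum_\delta\zeta_\delta L\big((1-\tilde\zeta_\delta)u\big).$$
Both operators are symmetric.

\begin{lemma}\label{lem_tail}
Let $(p,s)$ be admissible and $u\in C_c^\infty(D)$. In each of the cases {\rm(A)}--{\rm(C)},
\begin{align}
\|\Lf u\|_{X^r_{s-\alpha}}&\le N\|u\|_{X^r_s}\quad\text{for }r\in I,\label{far}\\
\|Lu\|_{X^{\gamma-\alpha}_{s-\alpha}}&\le N\|u\|_{X^\gamma_s}\quad\text{for }\gamma\in\Gamma.\label{bdd}
\end{align}
\end{lemma}

\begin{proof}
By Lemmas \ref{lem_prop}$(i)$ and \ref{lem_whole}$(i)$, $\Ln$ satisfies \eqref{bdd} for every $\gamma$. Hence \eqref{bdd} follows from \eqref{far} with $r\in I\cap[\gamma-\alpha,\gamma]$. We prove \eqref{far}.

\textbf{Case (A).} Duality turns the estimate with $r=s$ for the dual pair into the estimate with $r=s-\alpha$. By interpolation, it therefore suffices to treat $r=s$.

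Take an adapted family $\chi_\delta$ equal to $1$ on $\{\delta/4\le\rho\le4\delta\}$ and supported in $\{\delta/8\le\rho\le8\delta\}$. Let $\nu^\delta=1_{|y|>\delta/32}\,\nu$, a measure of mass at most $N\delta^{-\alpha}$. We claim that
\begin{equation}\label{max}
\sum_\delta\delta^{(\alpha-\sigma)p}\|\chi_\delta(\nu^\delta*w)\|^p_{\sigma,\delta}\le N\|w\|^p_{H^\sigma_p},\qquad -3\le\sigma\le0.
\end{equation}
Let $M_e$ be the one-dimensional maximal operator in the direction $e$. Then
$$\sup_\delta\delta^\alpha|\nu^\delta*w|\le N\mathcal Mw,\qquad \mathcal Mw:=\int_{S^{d-1}}M_ew\,\mu(de),$$
and $\mathcal M$ is bounded on $L_p$. The supports of the $\chi_\delta$ have bounded overlap, so \eqref{max} holds for $\sigma=0$. For $\sigma=-3$, write $w=\sum_{|\beta|\le3}D^\beta w_\beta$ with $\|w_\beta\|_{L_p}\le N\|w\|_{H^{-3}_p}$. By duality,
$$\|\chi_\delta D^\beta(\nu^\delta*w_\beta)\|_{-3,\delta}\le N\delta^{-3-\alpha}\|\mathcal Mw_\beta\|_{L_p(\operatorname{supp}\chi_\delta)},$$
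and we sum as before. Interpolation proves \eqref{max}.

Now put $V_\delta=\nu^\delta*((1-\tilde\zeta_\delta)u)$. The supports of $\chi_\delta$ and $(1-\tilde\zeta_\delta)u$ are at least $\delta/16$ apart. Thus
$$V_\delta=L\big((1-\tilde\zeta_\delta)u\big)=Lu-L(\tilde\zeta_\delta u)\quad\text{on }\operatorname{supp}\chi_\delta.$$
The interior estimate for the Laplacian at scale $\delta$ gives
\begin{align*}
\|\zeta_\delta V_\delta\|_{s,\delta}&\le N\|\chi_\delta V_\delta\|_{s-2,\delta}+N\delta^2\|\chi_\delta\Delta V_\delta\|_{s-2,\delta}\\
&\le N\|\chi_\delta Lu\|_{s-\alpha,\delta}+N\delta^2\|\chi_\delta(\nu^\delta*\Delta u)\|_{s-2,\delta}+N\delta^{-\alpha}\|\tilde\zeta_\delta u\|_{s,\delta}.
\end{align*}
Multiply by $\delta^{\alpha-s}$, take the $l_p$-norm in $\delta$, and use \eqref{max} with $\sigma=s-2\in(-3,0)$. This yields
$$\|\Lf u\|_{X^s_{s-\alpha}}\le N\big(\|Lu\|_{X^{s-\alpha}_{s-\alpha}}+\|u\|_{H^s_p}+\|u\|_{X^s_s}\big).$$
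Since $s-\alpha<1/p$ and $s>-1/p'$, Lemmas \ref{lem_emb} and \ref{lem_whole}$(i)$ bound the right-hand side by $N\|u\|_{X^s_s}$.

\textbf{Case (B).} For $x\in D$ and $0<\kappa\le1/2$, we have
\begin{equation}\label{thin}
\nu\big(\{y:0<\rho(x+y)\le\kappa\rho(x)\}\big)\le N\kappa\rho(x)^{-\alpha}.
\end{equation}
For convex $D$ we argue as in \cite{RV16,DR24}. The function $\rho$ is concave in $D$. If $0<\rho(x+re)\le\kappa\rho(x)$, the ray therefore leaves $D$ at some $r_0\ge\rho(x)$, and $\rho(x+re)\ge(1-r/r_0)\rho(x)$. Hence $r\in[(1-\kappa)r_0,r_0]$, and \eqref{thin} follows by integration. For a bounded density, sum the bound $|B_R(x)\cap\{0<\rho\le h\}|\le NhR^{d-1}$, with $h=\kappa\rho(x)$, over dyadic $R\ge\rho(x)/2$.

Let $\delta'\le\delta/32$. Consider $w\mapsto1_{E_\delta}\,\nu*(1_{E_{\delta'}}w)$. Its norm is at most $N\delta^{-\alpha}$ on $L_1$, and at most $N\delta^{-\alpha}\delta'/\delta$ on $L_\infty$ by \eqref{thin}. Its norm on $L_p$, and that of its transpose on $L_{p'}$, are thus at most $N\delta^{-\alpha}(\delta'/\delta)^{1/p'}$. We deduce that, for all $r\in\bR$,
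\begin{equation}\label{off}
\|\zeta_\delta L(\zeta_{\delta'}w)\|_{r,\delta}\le N\delta^{-\alpha}(\delta'/\delta)^{1/p'-r_+}\|w\|_{r,\delta'}.
\end{equation}
For integers $r\ge0$, this follows by letting the derivatives fall on $\zeta_\delta$ and $\zeta_{\delta'}w$. For integers $r<0$, do the same for the transpose, where no loss occurs because $\delta'\le\delta$. The remaining $r$ follow by interpolation.

Let $S=\sum_{\delta'\le\delta/32}\zeta_\delta L\zeta_{\delta'}$. By \eqref{off}, the entries of $S$ as a map $X^r_s\to X^r_{s-\alpha}$ are bounded by $N(\delta'/\delta)^{s+1/p'-r_+}$. Since $s+1/p'>0$, Young's inequality for sums shows that $S$ is bounded when $r<s+1/p'$. Applying this to the dual pair and to $-r$, we find that the transpose $S^*:X^r_s\to X^r_{s-\alpha}$ is bounded when $r>s-\alpha-1/p$. Finally, $\Lf=S+S^*$.

\textbf{Case (C).} Here $\nu(dy)=K(y)\,dy$ with $|D^kK(y)|\le N_k|y|^{-d-\alpha-k}$. For integers $r\ge0$ we let the derivatives fall on $K$ instead of $\zeta_{\delta'}w$. This gives \eqref{off} with $r_+$ replaced by $0$, and the preceding argument applies to every $r$.
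\end{proof}

For $\gamma\in\Gamma$ and $u\in X^\gamma_s$, we define $L_tu$ by continuous extension from $C_c^\infty(D)$. Equivalently, $(L_tu,\varphi)=(u,L_t\varphi)$ for $\varphi\in C_c^\infty(D)$. As in \cite{KR25}, this is how the exterior condition enters the equation. By density, $L_tu(t)$ is predictable whenever $u$ is.

\section{Main results}\label{sec3}

\subsection{Solvability}

We impose the same kind of Lipschitz condition on $f$ and $g$ as in \cite{KR25}.

\begin{assumption}\label{ass_f}
For each $u\in X^\gamma_s$, the processes $f(u)$ and $g(u)$ are predictable, with values in $X^{\gamma-\alpha}_{s-\alpha}$ and $X^{\gamma-\alpha/2}_{s-\alpha/2}(l_2)$. Moreover, $f(0)\in\bX^{\gamma-\alpha}_{s-\alpha}(\tau)$ and $g(0)\in\bX^{\gamma-\alpha/2}_{s-\alpha/2}(\tau,l_2)$. For each $\varepsilon>0$ there is $N_\varepsilon$ such that, for all $\omega,t,u,v$,
$$\|f(u)-f(v)\|^p_{X^{\gamma-\alpha}_{s-\alpha}}+\|g(u)-g(v)\|^p_{X^{\gamma-\alpha/2}_{s-\alpha/2}(l_2)}\le\varepsilon\|u-v\|^p_{X^\gamma_s}+N_\varepsilon\|u-v\|^p_{X^{\gamma-\alpha/2}_{s-\alpha/2}}.$$
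\end{assumption}

A solution of \eqref{eq} is a $u\in\frH^\gamma_{p,\theta,\alpha}(D,\tau)$ with $u(0)=u_0$, $\bD u=L_tu+f(u)$ and $\bS u=g(u)$.

\begin{thm}\label{thm_main}
Let $D$ be a bounded $C^1$ open set, $\alpha\in(0,2)$, $p\in[2,\infty)$, and $\theta\in(d-1,d-1+p)$. Let $\tau\le T<\infty$ be a stopping time, and let Assumptions \ref{ass_nu} and \ref{ass_f} hold. Suppose that $\gamma\in\Gamma$; that is, one of the following holds:
\begin{itemize}
\item[(A)] $-\alpha/2\le\gamma+(\theta-d)/p\le3\alpha/2$;
\item[(B)] $D$ is convex or the $\mu_t$ have uniformly bounded densities, and \eqref{rangeB} holds;
\item[(C)] the $\mu_t$ have uniformly smooth densities, and $\gamma\in\bR$.
\end{itemize}
Then for each $u_0\in U^\gamma_{p,\theta}(D)$, problem \eqref{eq} has a unique solution $u\in\frH^\gamma_{p,\theta,\alpha}(D,\tau)$, and
$$\|u\|_{\frH^\gamma_{p,\theta,\alpha}(D,\tau)}\le N\Big(\|u_0\|_{U^\gamma_{p,\theta}(D)}+\|f(0)\|_{\bX^{\gamma-\alpha}_{s-\alpha}(\tau)}+\|g(0)\|_{\bX^{\gamma-\alpha/2}_{s-\alpha/2}(\tau,l_2)}\Big).$$
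The constant $N$ depends only on $d,p,\theta,\gamma,\alpha,\Lambda_0,\Lambda_1,D,T$, the function $\varepsilon\mapsto N_\varepsilon$, and the bounds for the densities when these are assumed.
\end{thm}

\begin{remark}
This contains \cite[Theorem 3.4]{KR25}. In case (A), $[0,\alpha]\subset\Gamma$ exactly when $|\theta-d|\le\alpha p/2$, which is implied by \eqref{old}. In case (B), $[0,\alpha]\subset\Gamma$ for every $\theta\in(d-1,d-1+p)$. The fractional Laplacian falls under (C). The range of $\theta$ cannot be enlarged even for that operator \cite[Remark 2.5]{CKR23}.
\end{remark}

For deterministic equations we regard $\bX^\gamma_s=\bX^\gamma_s(T)$ as $L_p((0,T);X^\gamma_s)$, and we put
$$W^\gamma_s:=\{u\in\bX^\gamma_s:u_t\in\bX^{\gamma-\alpha}_{s-\alpha},\ u(0)=0\}.$$
Translation in time, truncation and mollification show that $C_c^\infty((0,T]\times D)$ is dense in $W^\gamma_s$.

\begin{thm}\label{thm_det}
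Let $D$ be a bounded $C^1$ open set, $L_t$ nonrandom, $(p,s)$ admissible, $\gamma\in\Gamma$, and $0<T<\infty$. For each $f\in\bX^{\gamma-\alpha}_{s-\alpha}$, the equation $u_t=L_tu+f$ has a unique solution $u\in W^\gamma_s$, and
\begin{equation}\label{est}
\|u\|_{\bX^\gamma_s}\le N\|f\|_{\bX^{\gamma-\alpha}_{s-\alpha}}.
\end{equation}
\end{thm}

\subsection{Optimality}

Let $Rf\in W^s_s$ denote the solution given by Theorem \ref{thm_det} with $\gamma=s$. By uniqueness, it agrees with the solution at any other level $\gamma\in\Gamma$ when both are defined.

\begin{thm}\label{thm_sharp}
Let $d\ge2$, let $L$ be the operator \eqref{cyl}, and let $(p,s)$ be admissible. Consider the assertion that, for some $N$,
\begin{equation}\label{sharp}
\|Rf\|_{\bX^\gamma_s}\le N\|f\|_{\bX^{\gamma-\alpha}_{s-\alpha}}\quad\text{for all }f\in C_c^\infty((0,T)\times D).
\end{equation}

$(i)$ There is a bounded $C^\infty$ domain in which \eqref{sharp} holds if and only if $s-\alpha\le\gamma\le s+\alpha$.

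$(ii)$ There is a bounded convex $C^\infty$ domain in which \eqref{sharp} holds if and only if $s-\alpha-1/p<\gamma<s+\alpha+1/p'$.

The two domains depend only on $d$.
\end{thm}

\begin{remark}
Thus the ranges of $\gamma$ in Theorem \ref{thm_main} cannot be enlarged for general open sets or for convex domains, even when $u_0=0$, $g=0$, and $f$ is nonrandom and independent of $u$. For example, among the admissible weights, $\gamma=\alpha$ works in all $C^1$ open sets exactly when $d-3\alpha p/2\le\theta\le d+\alpha p/2$. If $p>2/(2-\alpha)$, this excludes the weights $\theta\in(d+\alpha p/2,\,d-1+p)$. We make no claim of optimality for the class of bounded densities.
\end{remark}

\section{Proof of Theorem \ref{thm_main}}\label{sec4}

\subsection{Deterministic equations}

In this subsection $L_t$ is nonrandom and $(p,s)$ is admissible. In the first two lemmas, $D$ is any set considered in Section \ref{sec2}, and one of the cases (A)--(C) is fixed.

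\begin{lemma}\label{lem_reg}
Let $\gamma_1\le\gamma$ belong to $\Gamma$. If $u\in W^{\gamma_1}_s$ and $f:=u_t-L_tu\in\bX^{\gamma-\alpha}_{s-\alpha}$, then $u\in W^\gamma_s$ and
$$\|u\|_{\bX^\gamma_s}\le N\big(\|f\|_{\bX^{\gamma-\alpha}_{s-\alpha}}+\|u\|_{\bX^{\gamma_1}_s}\big).$$
\end{lemma}

\begin{proof}
By iteration we may assume $\gamma\le\gamma_1+\alpha/2$. The intervals $I$, $(-\infty,\gamma_1]$ and $[\gamma-\alpha,\infty)$ meet pairwise, so they have a common point $r$. By \eqref{far},
$$\|\Lf_tu\|_{X^{\gamma-\alpha}_{s-\alpha}}\le N\|u\|_{X^r_s}\le N\|u\|_{X^{\gamma_1}_s}.$$
Since $\zeta_{\delta'}\tilde\zeta_{\delta'}=\zeta_{\delta'}$, the function $v=\zeta_\delta u$ satisfies $v_t=L_tv-\delta^{-\alpha}v+F_\delta$ in $\bR^d$, with
$$F_\delta=\zeta_\delta\big(f+\Lf_tu+\delta^{-\alpha}u\big)-\sum_{\delta/4\le\delta'\le4\delta}[L_t,\zeta_\delta\zeta_{\delta'}](\tilde\zeta_{\delta'}u).$$
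Lemmas \ref{lem_prop}$(i)$ and \ref{lem_whole}$(i)$ give
$$\sum_\delta\delta^{(\alpha-s)p}\|F_\delta\|^p_{\gamma-\alpha,\delta}\le N\|f\|^p_{X^{\gamma-\alpha}_{s-\alpha}}+N\|u\|^p_{X^{\gamma_1}_s}.$$
Apply Lemma \ref{lem_whole}$(ii)$, multiply by $\delta^{-sp}$, and sum over $\delta$. Then $u_t\in\bX^{\gamma-\alpha}_{s-\alpha}$ by \eqref{bdd}.
\end{proof}

\begin{lemma}\label{lem_dual}
Suppose that for every admissible pair there is $\gamma_0\in\Gamma$ such that
\begin{equation}\label{apriori}
\|u\|_{\bX^{\gamma_0}_s}\le N\|u_t-L_tu\|_{\bX^{\gamma_0-\alpha}_{s-\alpha}},\qquad u\in C_c^\infty((0,T]\times D),
\end{equation}
for all operators in the case under consideration. Then the conclusion of Theorem \ref{thm_det} holds in $D$ for all admissible pairs and all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
If $u\in W^\gamma_s$ and $u_t=L_tu$, then $u\in W^{\gamma_0}_s$ by Lemma \ref{lem_reg}. As \eqref{apriori} extends to $W^{\gamma_0}_s$ by density, $u=0$.

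For existence, let $\gamma_0'$ be the exponent for the dual pair, and put $\gamma_1=\min\{\gamma,\alpha-\gamma_0'\}\in\Gamma$. By Lemma \ref{lem_reg}, the estimate \eqref{apriori} for the dual pair also holds at the level $\alpha-\gamma_1\ge\gamma_0'$. Reversing time, we get
$$\|\varphi\|_{\bX^{\alpha-\gamma_1}_{p',\alpha-s}}\le N\|\varphi_t+L_t\varphi\|_{\bX^{-\gamma_1}_{p',-s}},\qquad\varphi\in C_c^\infty([0,T)\times D).$$
By the Hahn--Banach theorem, there is $u\in\bX^{\gamma_1}_s$ with $\|u\|_{\bX^{\gamma_1}_s}\le N\|f\|_{\bX^{\gamma_1-\alpha}_{s-\alpha}}$ and
$$\langle u,-\varphi_t-L_t\varphi\rangle=\langle f,\varphi\rangle$$
for all such $\varphi$. This says that $u\in W^{\gamma_1}_s$ and $u_t=L_tu+f$. Lemma \ref{lem_reg} now gives $u\in W^\gamma_s$ and \eqref{est}.
\end{proof}

\begin{lemma}\label{lem_half}
In $D=\bR^d_+$, the conclusion of Theorem \ref{thm_det} holds with the interval $\Gamma$ of case {\rm(B)}.
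\end{lemma}

\begin{proof}
Since $0,\alpha\in\Gamma$, by Lemmas \ref{lem_reg} and \ref{lem_dual} it is enough to prove
\begin{equation}\label{zero}
\|u\|_{\bX^0_s}\le N\|f\|_{\bX^0_{s-\alpha}}\quad\text{for }u\in C_c^\infty((0,T]\times\bR^d_+),\ f=u_t-L_tu.
\end{equation}
Let $\alpha/2-1<\beta<\alpha/2$, and let $z_\beta$ equal $(x^d)^\beta$ in $\bR^d_+$ and $0$ elsewhere. By \cite[Corollary 3.7]{DR24},
$$L_tz_\beta=-c_{\alpha,\beta}\,(x^d)^{\beta-\alpha}\int_{S^{d-1}}|e^d|^\alpha\mu_t(de)\quad\text{in }\bR^d_+,\qquad c_{\alpha,\beta}>0.$$
Put $h_\beta=z_\beta+z_0$ if $\beta\le0$, and $h_\beta=z_\beta/(1+z_\beta)$ if $\beta>0$. Then $h_\beta$ is comparable to $\rho^\beta$. In the second case, concavity gives $L_th_\beta\le(1+z_\beta)^{-2}L_tz_\beta$. In both cases, therefore,
\begin{equation}\label{barrier}
L_th_\beta\le-c\,\rho^{-\alpha}1_{x^d<1}\,h_\beta\quad\text{in }\bR^d_+.
\end{equation}
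By admissibility we may take $h=h_{s-1/p}$ and $k=h_{\alpha-s-1/p'}$. The weight $w=kh^{1-p}$ is comparable to $\rho^{\alpha-sp}$.

Fix $t$. Let $G=|u|^ph^{1-p}$ and $v=u/h$, both extended by zero. For $x\in\bR^d_+$ and $y\in\bR^d$, Young's inequality gives
$$G(y)\ge p|v(x)|^{p-2}v(x)\,u(y)-(p-1)|v(x)|^p\,h(y),$$
with equality at $y=x$. If $L^\varepsilon$ is the operator with L\'evy measure $1_{|y|>\varepsilon}\nu_t$, it follows that
$$p|v|^{p-2}v\,L^\varepsilon u\le L^\varepsilon G+(p-1)|v|^pL^\varepsilon h\quad\text{in }\bR^d_+.$$
Multiply by $k$, integrate, use the symmetry of $L^\varepsilon$, and let $\varepsilon\to0$. The limit is justified because $G$ and $v$ have compact support in $\bR^d_+$. By \eqref{barrier},
\begin{align*}
p\int w|u|^{p-2}u\,L_tu\,dx&\le\int w|u|^p\Big(\frac{L_tk}k+(p-1)\frac{L_th}h\Big)dx\\
&\le-c\int w\rho^{-\alpha}|u|^p\,dx+N\int w|u|^p\,dx.
\end{align*}
Another application of Young's inequality yields
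$$\frac d{dt}\int w|u|^p\,dx+c\int\rho^{-sp}|u|^p\,dx\le N\int w|u|^p\,dx+N\int\rho^{(\alpha-s)p}|f|^p\,dx.$$
Gronwall's lemma gives \eqref{zero}.
\end{proof}

The next lemma is the step that removes convexity.

\begin{lemma}\label{lem_graph}
There is $\varepsilon>0$, depending only on $d,p,s,\alpha,\Lambda_0,\Lambda_1,T$, such that \eqref{apriori} holds with $\gamma_0=s$ in every graph domain $\cO=\{x^d>\phi(x')\}$ with $|\nabla\phi|\le\varepsilon$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We may assume $d\ge2$. Take $\eta\in C_c^\infty(\bR^{d-1})$ with unit integral, and define
$$\Phi(x)=\Big(x',\ x^d+\int\phi(x'-x^dz)\eta(z)\,dz\Big),\qquad x\in\bR^d.$$
Then $\Phi-\mathrm{id}$ has Lipschitz constant at most $N\varepsilon$, and $|D^k\Phi|\le N_k\varepsilon|x^d|^{1-k}$ for $k\ge2$. For small $\varepsilon$, $\Phi$ is a bi-Lipschitz map of $\bR^d$ onto itself taking $\bR^d_+$ onto $\cO$. Its Jacobian $J$ satisfies
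\begin{equation}\label{jac}
\rho^k|D^k(J^{\pm1}-1)|\le N_k\varepsilon\quad\text{in }\bR^d_+,\qquad k\ge0.
\end{equation}
The map $u\mapsto u\circ\Phi$ is an isomorphism from $X^\gamma_{q,\sigma}(\cO)$ to $X^\gamma_{q,\sigma}(\bR^d_+)$ for all $q,\sigma,\gamma$, uniformly in $\varepsilon$. This follows from the chain rule for integers $\gamma\ge0$, from duality and \eqref{jac} for integers $\gamma<0$, and from interpolation in general.

For $U\in C_c^\infty(\bR^d_+)$ and $u=U\circ\Phi^{-1}$, put
$$\cE_tU:=J\,(L_tu)\circ\Phi-L_tU.$$
This operator is symmetric. By \eqref{bdd} in case (A), it is bounded from $X^\sigma_{q,\sigma}(\bR^d_+)$ to $X^{\sigma-\alpha}_{q,\sigma-\alpha}(\bR^d_+)$ for every admissible $(q,\sigma)$, uniformly in $\varepsilon$ and $t$.

\textbf{Step 2.} We show that the norm of $\cE_t$ is at most $N\varepsilon^{\alpha/2}$ for $(q,\sigma)=(2,\alpha/2)$. Let $\Theta_y(x)=\Phi^{-1}(\Phi(x)+y)$. A change of variables gives
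\begin{align*}
-2(L_tu,u)&=\iint|U(\Theta_y(x))-U(x)|^2J(x)\,dx\,\nu_t(dy),\\
-2(L_tU,U)&=\iint|U(x+y)-U(x)|^2\,dx\,\nu_t(dy).
\end{align*}
The maps $\Theta_y$ are uniformly bi-Lipschitz, and $|\Theta_y(x)-x-y|\le h:=N_1\varepsilon|y|$. Compare both $U(\Theta_y(x))$ and $U(x+y)$ with the values of $U$ on $B_h(x+y)\subset B_{2h}(\Theta_y(x))$. Averaging over this ball and integrating in $x$, we obtain
$$\int|U(\Theta_y(x))-U(x+y)|^2\,dx\le Nh^{-d}\int_{|z|\le2h}\|U(\cdot+z)-U\|^2_{L_2}\,dz.$$
By \eqref{oper},
$$\int h^{-d}1_{|z|\le2h}\,\nu_t(dy)\le N\varepsilon^\alpha|z|^{-d-\alpha}.$$
Consequently,
$$\iint|U(\Theta_y(x))-U(x+y)|^2\,dx\,\nu_t(dy)\le N\varepsilon^\alpha\|U\|^2_{H^{\alpha/2}_2}.$$
We also have $|J-1|\le N\varepsilon$ and $|(L_tU,U)|\le N\|U\|^2_{H_2^{\alpha/2}}$. The Cauchy--Schwarz inequality therefore gives
$$|(\cE_tU,U)|=|(L_tu,u)-(L_tU,U)|\le N\varepsilon^{\alpha/2}\|U\|^2_{H^{\alpha/2}_2}.$$
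The claim follows from polarization and Lemma \ref{lem_emb}$(i)$.

\textbf{Step 3.} The points $(1/q,\sigma)$ coming from admissible pairs form an open set. Hence $(1/p,s)$ is a proper convex combination of $(1/2,\alpha/2)$ and some point of this set. Interpolating Steps 1 and 2, we find $\kappa\in(0,1)$, depending only on $p,s,\alpha$, such that
$$\|\cE_tU\|_{X^{s-\alpha}_{s-\alpha}}\le N\varepsilon^\kappa\|U\|_{X^s_s}.$$
Now let $u\in C_c^\infty((0,T]\times\cO)$ and $f=u_t-L_tu$. The function $U=u\circ\Phi$ satisfies
$$U_t-L_tU=f\circ\Phi+(J^{-1}-1)L_tU+J^{-1}\cE_tU\quad\text{in }(0,T)\times\bR^d_+.$$
Lemma \ref{lem_half} with $\gamma=s$, together with \eqref{jac} and Lemma \ref{lem_prop}$(iv)$, gives
$$\|U\|_{\bX^s_s}\le N\|f\circ\Phi\|_{\bX^{s-\alpha}_{s-\alpha}}+N\varepsilon^\kappa\|U\|_{\bX^s_s}.$$
For small $\varepsilon$, the last term is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_det}]
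By Lemma \ref{lem_dual}, it suffices to prove \eqref{apriori} with $\gamma_0=s$. Take $\varepsilon$ from Lemma \ref{lem_graph}. As $D$ is $C^1$, we can cover $\partial D$ by finitely many balls $B_j$ such that $D\cap4B_j=\cO_j\cap4B_j$, where $\cO_j$ is a rigid image of a graph domain with Lipschitz constant at most $\varepsilon$. Choose $\eta_0\in C_c^\infty(D)$ and $\eta_j\in C_c^\infty(B_j)$ with $\sum_{j\ge0}\eta_j=1$ on $\overline D$.

Let $u\in C_c^\infty((0,T]\times D)$ and $f=u_t-L_tu$. In $\bR^d$ we have
$$(\partial_t-L_t)(\eta_ju)=\eta_jf-[L_t,\eta_j]u.$$
For $j\ge1$, the norms over $D$ and over $\cO_j$ are equivalent for functions cut off by $\eta_j$. Since $s-\alpha<1/p$ and $s-\alpha/2>-1/p'$, Lemmas \ref{lem_emb} and \ref{lem_whole}$(i)$ give
$$\|[L_t,\eta_j]u\|_{X^{s-\alpha}_{s-\alpha}(\cO_j)}\le N\|[L_t,\eta_j]u\|_{H^{s-\alpha}_p}\le N\|u\|_{H^{s-\alpha/2}_p}\le N\|u\|_{X^{s-\alpha/2}_{s-\alpha/2}(D)}.$$
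Apply Lemma \ref{lem_graph} for $j\ge1$, noting that Assumption \ref{ass_nu} is rotation invariant. For $j=0$, apply Lemma \ref{lem_whole}$(ii)$ with $\delta=1$. These estimates hold on every $(0,t)$, $t\le T$, with the same constants: extend the right-hand side by zero and use uniqueness in Lemma \ref{lem_half}, or inspect the proofs. Summing over $j$, we get
$$\|u\|_{\bX^s_s(t)}\le N\|f\|_{\bX^{s-\alpha}_{s-\alpha}(t)}+N\|u\|_{\bX^{s-\alpha/2}_{s-\alpha/2}(t)}.$$
By interpolation and absorption, the last norm can be replaced by $\|u\|_{\bX^{s-\alpha}_{s-\alpha}(t)}$. The equation and \eqref{bdd} now imply
$$\|u(t)\|^p_{X^{s-\alpha}_{s-\alpha}}\le N\|u_t\|^p_{\bX^{s-\alpha}_{s-\alpha}(t)}\le N\|f\|^p_{\bX^{s-\alpha}_{s-\alpha}(T)}+N\int_0^t\|u(r)\|^p_{X^{s-\alpha}_{s-\alpha}}\,dr.$$
Gronwall's lemma completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

We abbreviate $\frH^\gamma_{p,\theta,\alpha}(D,\tau)$ to $\frH(\tau)$. In Steps 1 and 2, $f$ and $g$ are independent of $u$. We extend them by zero after $\tau$, and we extend $L_t$ by $-(-\Delta)^{\alpha/2}$.

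\textbf{Step 1.} We construct $v\in\frH(T)$ with $v(0)=u_0$ and $\bS v=g$, whose norm is bounded by those of $u_0$ and $g$.

The operator $A=(1-\Delta)^{\alpha/2}$ has a bounded $H^\infty$-calculus of angle zero on $L_p$. By \cite[Theorem 1.1]{NVW12} and the trace characterization of $B^{\gamma-\alpha/p}_{p,p}$, for $p\ge2$ the solution of $dz=-Az\,dt+\sum_kh^k\,dw^k_t$ in $\bR^d$ satisfies
$$\bE\int_0^\infty\|z\|^p_{H^\gamma_p}\,dt\le N\bE\|z(0)\|^p_{B^{\gamma-\alpha/p}_{p,p}}+N\bE\int_0^\infty\|h\|^p_{H^{\gamma-\alpha/2}_p(l_2)}\,dt.$$
Let $A_\delta=(\delta^{-2}-\Delta)^{\alpha/2}$, and solve
$$dv_\delta=-A_\delta v_\delta\,dt+\sum_k\zeta_\delta g^k\,dw^k_t,\qquad v_\delta(0)=\zeta_\delta u_0.$$
Rescale $x$ by $\delta$ and $t$ by $\delta^\alpha$, multiply the estimate by $\delta^{-sp}$, and sum. This gives
$$\sum_\delta\delta^{-sp}\,\bE\int_0^T\|v_\delta\|^p_{\gamma,\delta}\,dt\le N\|u_0\|^p_{U^\gamma_{p,\theta}(D)}+N\|g\|^p_{\bX^{\gamma-\alpha/2}_{s-\alpha/2}(T,l_2)}.$$
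Since $\|A_\delta v_\delta\|_{\gamma-\alpha,\delta}=\delta^{-\alpha}\|v_\delta\|_{\gamma,\delta}$, Lemma \ref{lem_prop}$(i)$ shows that $v=\sum_\delta\tilde\zeta_\delta v_\delta$ has the required properties.

\textbf{Step 2.} A process $u$ solves the linear problem if and only if $z=u-v$ satisfies
$$z_t=L_tz+(f+L_tv-\bD v),\qquad z(0)=0.$$
Theorem \ref{thm_det}, applied for each $\omega$ on $(0,\tau(\omega))$, gives uniqueness and the estimate. Its constant can be taken the same for all time intervals contained in $(0,T)$, by extension of the data and uniqueness.

To obtain a predictable solution, use the method of continuity in the space of predictable elements of $L_p(\Omega;W^\gamma_s)$, along the operators
$$\lambda L_t-(1-\lambda)(-\Delta)^{\alpha/2},\qquad\lambda\in[0,1].$$
They belong to the same case as $L_t$, with uniform constants, so the estimate is uniform in $\lambda$. For $\lambda=0$ the solution operator is nonrandom, and it maps data vanishing up to a time $t$ to solutions vanishing up to $t$. It therefore maps elementary predictable processes to predictable processes, and density gives solvability for $\lambda=0$. This proves the theorem in the linear case.

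\textbf{Step 3.} For $u\in\frH(\tau)$, let $\mathcal Ru$ solve the linear problem with data $u_0,f(u),g(u)$. Put $a_z(t)=\|z\|^p_{\frH(t\wedge\tau)}$. The Burkholder--Davis--Gundy inequality, applied to $(1-\delta^2\Delta)^{(\gamma-\alpha)/2}(\zeta_\delta z)$ and summed over $\delta$, gives
$$\bE\sup_{r\le t\wedge\tau}\|z(r)\|^p_{X^{\gamma-\alpha}_{s-\alpha}}\le Na_z(t).$$
In particular, $\frH(\tau)$ is complete. By Lemma \ref{lem_prop}$(ii)$, for each $\varepsilon>0$,
$$\|z\|^p_{X^{\gamma-\alpha/2}_{s-\alpha/2}}\le\varepsilon\|z\|^p_{X^\gamma_s}+N(\varepsilon)\|z\|^p_{X^{\gamma-\alpha}_{s-\alpha}}.$$
Together with Step 2 and Assumption \ref{ass_f}, these inequalities yield
$$a_{\mathcal Ru-\mathcal R\bar u}(t)\le\tfrac14a_{u-\bar u}(t)+N\int_0^ta_{u-\bar u}(r)\,dr.$$
Hence $\mathcal R$ is a contraction for the equivalent norm $(\sup_{t\le T}e^{-\kappa t}a_z(t))^{1/p}$ when $\kappa$ is large. Its fixed point is the unique solution. The norm of the fixed point is at most $N\|\mathcal R0\|_{\frH(\tau)}$, so the estimate follows from Step 2. \qed

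\section{Proof of Theorem \ref{thm_sharp}}\label{sec5}

Let $Q=(-5,5)^d$. In both parts we take a bounded smooth domain with $D\cap Q=\bR^d_+\cap Q$. In $(i)$ we require in addition that $12e_1+Q\subset D$, and in $(ii)$ that $D$ be convex. In both domains,
$$\rho=\min\{x^d,1\}\quad\text{on }(-3,3)^{d-1}\times(0,3).$$
Let $\Gamma$ be the interval of case (A) in $(i)$, and that of case (B) in $(ii)$. For $\gamma\in\Gamma$, \eqref{sharp} holds by Theorem \ref{thm_det}.

\textbf{Step 1.} Let $R^*$ be the solution operator of the backward equation for the dual pair. By density, $\langle Rf,g\rangle=\langle f,R^*g\rangle$ for test functions $f,g$. Thus \eqref{sharp} for $(p,s,\gamma)$ implies \eqref{sharp} for $(p',\alpha-s,\alpha-\gamma)$. It therefore suffices to reach a contradiction when \eqref{sharp} holds and $\gamma$ lies to the right of $\Gamma$. In this situation \eqref{sharp} extends by density to all $f\in\bX^{\gamma-\alpha}_{s-\alpha}$, and also to complex-valued $f$.

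Let $V,\varphi\in C_c^\infty((0,T)\times D)$, and suppose that
$$V_t-LV=F_1+F_2,\qquad-\varphi_t-L\varphi=G_1+G_2,\qquad\langle F_1,\varphi\rangle=\langle V,G_1\rangle=0.$$
Then $V=RF_1+RF_2$ and $\langle RF_1,G_1+G_2\rangle=\langle F_1,\varphi\rangle=0$. Hence
$$\langle V,G_2\rangle=-\langle RF_1,G_1\rangle+\langle RF_2,G_2\rangle.$$
For any $m\in\Gamma$, \eqref{sharp} and Theorem \ref{thm_det} give
\begin{equation}\label{key}
|\langle V,G_2\rangle|\le N\|F_1\|_{\bX^{\gamma-\alpha}_{s-\alpha}}\|G_1\|_{\bX^{-\gamma}_{p',-s}}+N\|F_2\|_{\bX^{m-\alpha}_{s-\alpha}}\|G_2\|_{\bX^{-m}_{p',-s}},
\end{equation}
provided that the four norms are finite.

Write $L_i=-(-D_i^2)^{\alpha/2}$ and $L'=\sum_{i<d}L_i$. Fix nonzero, nonnegative functions $\chi\in C_c^\infty((0,T))$ and $\phi\in C_c^\infty((-1,1))$. We shall use that, for $\eta\in C_c^\infty(\bR)$,
\begin{equation}\label{decay}
|D^k(L_d\eta)(y)|\le N_k(1+|y|)^{-1-\alpha-k}.
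\end{equation}

\textbf{Step 2.} We prove $(i)$. Assume $\gamma>s+\alpha$, and fix an integer $M\ge|\gamma|+3$. Let $\eta\neq0$ be the $M$th derivative of a real function in $C_c^\infty((1,2))$. For $0<\varepsilon<1/2$, put
$$V=\chi(t)\,\eta(x^d/\varepsilon)\prod_{i<d}\phi(x^i),\qquad\varphi(t,x)=V(t,x-12e_1).$$
For $1<q<\infty$ and $r\ge-M$,
\begin{equation}\label{bump}
\|V(t)\|_{H^r_q}+\|V_t(t)\|_{H^r_q}\le N\varepsilon^{1/q-r}.
\end{equation}
This is immediate for integers $r\ge0$ and for $r=-M$, and it follows by interpolation for the other $r$.

Take $\xi\in C_c^\infty((-3,3)^d)$ equal to $1$ on $[-2,2]^d$. Set $\xi_1=\xi(\cdot-12e_1)$ and
\begin{align*}
F_1&=\xi(V_t-LV),&F_2&=-(1-\xi)LV,\\
G_1&=-\xi_1(\varphi_t+L\varphi),&G_2&=-(1-\xi_1)L\varphi.
\end{align*}
The orthogonality conditions of Step 1 hold because the supports are disjoint. Only $L_1$ connects the supports of $V$ and $\varphi$. Hence $|\langle V,G_2\rangle|=c\varepsilon$ with $c>0$ independent of $\varepsilon$.

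By \eqref{decay}, in $D$ we have
$$\rho^k|D^kF_1|\le N_k\varepsilon^{-\alpha}(1+x^d/\varepsilon)^{-1-\alpha}.$$
Since $-1/p'<s<\alpha+1/p$, Lemma \ref{lem_prop}$(iii)$ gives $\|F_1\|_{\bX^{\gamma-\alpha}_{s-\alpha}}\le N\varepsilon^{1/p-s}$.

In $F_2$ and $G_2$, the operator $L$ acts as convolution with the finite measure $1_{|y|>1/2}\,\nu$. Lemma \ref{lem_emb}$(ii)$ and \eqref{bump} thus give
$$\|F_2\|_{\bX^{s-\alpha}_{s-\alpha}}\le N\varepsilon^{1/p-s+\alpha},\qquad\|G_2\|_{\bX^{-s}_{p',-s}}\le N\varepsilon^{1/p'+s}.$$
Finally, $G_1$ is supported in a fixed compact subset of $D$. By Lemma \ref{lem_whole}$(i)$ and \eqref{bump},
$$\|G_1\|_{\bX^{-\gamma}_{p',-s}}\le N\varepsilon^{1/p'+\gamma-\alpha}.$$
With $m=s$, \eqref{key} becomes
$$c\varepsilon\le N\varepsilon^{1+\gamma-s-\alpha}+N\varepsilon^{1+\alpha},$$
which is false for small $\varepsilon$.

\textbf{Step 3.} We prove $(ii)$. Now $D\subset\bR^d_+$ and $\rho\le x^d$. Put $b=s+1/p'>0$, assume $\gamma\ge\alpha+b$, and choose $m$ with $\max\{\alpha,b\}<m<\alpha+b$. Then $m\in\Gamma$.

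Take a nonzero $\eta\in C_c^\infty((1,2))$ with $\eta\ge0$. For a large integer $n$, let $\varepsilon=4^{-n}$ and $\ell(x)=x^1+\dots+x^{d-1}$, and define
\begin{gather*}
\Psi(x')=e^{i\ell/\varepsilon}\prod_{j<d}\phi(x^j),\qquad h(y)=\sum_{j=0}^n2^{-j\alpha}\eta(2^jy),\\
V=\chi(t)\Psi(x')\eta(x^d/\varepsilon),\qquad\varphi=\chi(t)\overline{\Psi(x')}\,h(x^d).
\end{gather*}
Fix $K\ge2$ and $\xi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. With $\xi_K=\xi(x^d/(K\varepsilon))$, put
\begin{align*}
F_1&=V_t-L'V-\xi_KL_dV,&F_2&=-(1-\xi_K)L_dV,\\
G_1&=-\varphi_t-L'\varphi,&G_2&=-L_d\varphi.
\end{align*}
When $2K\varepsilon<2^{-n}$, the orthogonality conditions of Step 1 hold. Moreover,
\begin{equation}\label{lower}
|\langle V,G_2\rangle|=c\iint\frac{\eta(y/\varepsilon)h(z)}{|z-y|^{1+\alpha}}\,dy\,dz\ge c\,n\varepsilon.
\end{equation}

Say that $w$ has \emph{amplitude} $A_\delta$ if $w=e^{\pm i\ell/\varepsilon}a$ with $|D^ka|\le N_kA_\delta\delta^{-k}$ on $E_\delta$ for all $k$. Since $|E_\delta|\le N\delta$, such a function satisfies, for any exponent $q\in(1,\infty)$ in place of $p$,
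\begin{equation}\label{amp}
\|\zeta_\delta w\|_{r,\delta}\le NA_\delta\,\delta^{1/q}(1+\delta/\varepsilon)^r,\qquad r\in\bR.
\end{equation}
For integers $r\ge0$ this is the Leibniz rule. For integers $r<0$ it is immediate if $\delta\le\varepsilon$, and it follows by integration by parts in $x^1$ if $\delta>\varepsilon$. Interpolation gives the other $r$.

For $j<d$ we have
$$L_j\big(e^{ix^j/\varepsilon}\phi(x^j)\big)=\varepsilon^{-\alpha}e^{ix^j/\varepsilon}a_\varepsilon(x^j),\qquad\hat a_\varepsilon(\lambda)=-|1+\varepsilon\lambda|^\alpha\hat\phi(\lambda).$$
All derivatives of $a_\varepsilon$ are therefore bounded uniformly in $\varepsilon$. For $|x^j|\ge2$, integration by parts in the integral formula for $L_j$ shows that they are $O(\varepsilon^M)$ for every $M$. Functions with bounded derivatives belong to $X^{\gamma-\alpha}_{s-\alpha}$ and to $X^{-\gamma}_{p',-s}$, because $s-\alpha<1/p$ and $-s<1/p'$. So we may cut off $L'\Psi$ smoothly to $(-3,3)^{d-1}$, at the cost of $O(\varepsilon^M)$ in the norms of $F_1$ and $G_1$.

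After this cutoff, \eqref{decay} and $\rho\le x^d$ give the following amplitudes:
\begin{align*}
F_1&:\ N_K\varepsilon^{-\alpha}1_{\delta\le4K\varepsilon},&F_2&:\ \varepsilon(\delta+K\varepsilon)^{-1-\alpha},\\
G_1&:\ (\delta/\varepsilon)^\alpha1_{\delta\ge2^{-n-1}},&G_2&:\ n.
\end{align*}
Only the first of these bounds has constants depending on $K$. For $G_2$ we used $L_dh=\sum_{j=0}^n(L_d\eta)(2^j\cdot)$. Insert the amplitudes in \eqref{amp} and sum over $\delta$:
\begin{align*}
\|F_1\|_{\bX^{\gamma-\alpha}_{s-\alpha}}&\le N_K\varepsilon^{1-b},&\|F_2\|_{\bX^{m-\alpha}_{s-\alpha}}&\le NK^{m-\alpha-b}\varepsilon^{1-b},\\
\|G_1\|_{\bX^{-\gamma}_{p',-s}}&\le Nn^{1/p'}\varepsilon^b,&\|G_2\|_{\bX^{-m}_{p',-s}}&\le Nn\varepsilon^b.
\end{align*}
Indeed, the sums for $F_1$ and $F_2$ are geometric and dominated by $\delta\approx K\varepsilon$, while that for $G_2$ is dominated by $\delta\approx\varepsilon$. For $G_1$ there are $n+2$ terms, each at most $N\delta^b(\delta/\varepsilon)^{\alpha-\gamma}\le N\varepsilon^b$.

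Now \eqref{key} and \eqref{lower} give
$$c\,n\le N_Kn^{1/p'}+NK^{m-\alpha-b}\,n.$$
Choose $K$ so large that $NK^{m-\alpha-b}\le c/2$, and let $n\to\infty$. This contradiction completes the proof. \qed

\appendix

\section{Proofs of the auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem_emb}]
For integers $r\ge0$, $(i)$ follows from Lemma \ref{lem_prop}$(iii)$ and $\rho\le1$. Interpolation gives $(i)$ for $r\ge0$, and duality gives $(ii)$ for $r\le0$. By duality again, it remains only to prove $(ii)$ for $0<r<1/p$.

We use the one-dimensional inequality \cite{SW58}
$$\||y|^{-r}v\|_{L_p(\bR)}\le N\|(-D^2)^{r/2}v\|_{L_p(\bR)},\qquad 0<r<1/p.$$
Applying it along the $x^d$-direction in each boundary chart, we get
$$\|\rho^{-r}w\|_{L_p(D)}\le N\|w\|_{H^r_p}.$$
Write $w=G_r*h$, where $G_r\ge0$ is the Bessel kernel, and let $M$ be the Hardy--Littlewood maximal operator. Since $Mw\le G_r*Mh$, we also have
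\begin{equation}\label{hardy}
\|\rho^{-r}Mw\|_{L_p(D)}\le N\|w\|_{H^r_p}.
\end{equation}
On $E'_\delta=\{\delta/4\le\rho\le4\delta\}$,
\begin{align*}
|(-\Delta)^{r/2}(\zeta_\delta w)|&\le|(-\Delta)^{r/2}w|+N\int\frac{\min\{1,|y|/\delta\}}{|y|^{d+r}}|w(\cdot+y)|\,dy\\
&\le|(-\Delta)^{r/2}w|+N\delta^{-r}Mw.
\end{align*}
Off $E'_\delta$, the function $(-\Delta)^{r/2}(\zeta_\delta w)$ is the convolution of $\zeta_\delta w$ with a kernel of $L_1$-norm at most $N\delta^{-r}$. Therefore
$$\delta^{-r}\|\zeta_\delta w\|_{r,\delta}\le N\big\||(-\Delta)^{r/2}w|+\rho^{-r}Mw\big\|_{L_p(E'_\delta)}.$$
Sum the $p$th powers over $\delta$ and use \eqref{hardy}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_whole}]
By scaling we may take $\delta=1$.

$(i)$ The symbol of $-L_t$ is $m_t(\xi)=c_\alpha\int|\xi\cdot e|^\alpha\mu_t(de)$. After a rotation, $|\xi\cdot e|^\alpha(1+|\xi|^2)^{-\alpha/2}$ is a Marcinkiewicz multiplier. Integration in $e$ gives the first bound. For the second, write
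$$[L_t,\chi]w=wL_t\chi+\int\big(\chi(\cdot+y)-\chi\big)\big(w(\cdot+y)-w\big)\,\nu_t(dy).$$
The integrand has $H^{\gamma-\alpha}_p$-norm at most $N\min\{1,|y|^{1+\alpha/2}\}\|w\|_{H_p^{\gamma-\alpha/2}}$. This is $\nu_t$-integrable because $1+\alpha/2>\alpha$.

$(ii)$ As $L_t$ commutes with Bessel potentials, we may take $\gamma=\alpha$. For $r<t$, let $P_{r,t}$ be the probability density with Fourier transform $\exp(-\int_r^tm_\sigma\,d\sigma)$. Duhamel's formula gives
$$v(t)=\int_0^te^{r-t}P_{r,t}*F(r)\,dr,$$
so $\|v\|_{L_p}\le\|F\|_{L_p}$ in space-time. It remains to bound the operator with kernel
$$K(t,r,x)=1_{r<t}\,e^{r-t}(-\Delta)^{\alpha/2}P_{r,t}(x).$$
It is bounded on $L_2$ by Plancherel's theorem and Young's inequality in time, since $m_\sigma(\xi)\ge c|\xi|^\alpha$.

Up to dilation by $(t-r)^{1/\alpha}$, $P_{r,t}$ is the time-one law for the L\'evy measure $(t-r)^{-1}\int_r^t\nu_\sigma\,d\sigma$, which again satisfies Assumption \ref{ass_nu}. Splitting this measure at $|y|=1$ writes the law as $P'*P''$. Here $P'$ lies in a bounded subset of the Schwartz space, and $P''$ is a compound Poisson law with uniformly bounded moment of order $\alpha/2$. Let all operators act on $P'$, and use $\partial_tP_{r,t}=L_tP_{r,t}$ and $\partial_rP_{r,t}=-L_rP_{r,t}$. We obtain
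\begin{gather*}
\int|x|^{\alpha/2}|K|\,dx\le N(t-r)^{-1/2},\qquad\int|\nabla_xK|\,dx\le N(t-r)^{-1-1/\alpha},\\
\int\big(|\partial_tK|+|\partial_rK|\big)\,dx\le N(t-r)^{-2}.
\end{gather*}
These bounds imply H\"ormander's condition in both variables for the quasi-metric $|t-r|^{1/\alpha}+|x-y|$. For a perturbation of size $R$, use the first bound where $t-r\le NR^\alpha$, and the other two elsewhere. The Calder\'on--Zygmund theorem gives boundedness on $L_p$ for $1<p<\infty$.
\end{proof}

\end{document}
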